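\documentclass[12pt]{amsart}

\usepackage{a4}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Oq}{\mathcal{O}_q}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\slz}{\mathfrak{sl}_2}
\newcommand{\ot}{\otimes}
\newcommand{\vep}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\gr}{gr}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

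\begin{document}

\title[Quantum Homogeneous Spaces]{Quantum Homogeneous Spaces:
  Automorphism Groups and the Isomorphism Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{16W20, 16T20, 17B37}

\keywords{Quantum homogeneous spaces, quantum symmetric spaces,
  automorphism groups, skew derivations}

\begin{abstract}
  For $q$ not a root of unity, the automorphism group of any quantum
  homogeneous space of $\Oq(G)$ is shown to be a finite extension of its
  group of torus translations. Up to translation, only finitely many such
  spaces are isomorphic to a given algebra. Every algebra isomorphism between
  quantum symmetric spaces is equivariant up to an isomorphism of the quantum
  groups.
\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a simply connected complex semisimple group with Lie algebra $\g$
and maximal torus $T$. The quantum analogues of its affine homogeneous spaces
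are the coideal subalgebras of $\Oq(G)$ over which $\Oq(G)$ is faithfully
flat \cite{MS}. They include quantum spheres, quantum flag manifolds and the
quantum symmetric spaces attached to Letzter's coideal subalgebras
\cite{Letzter}. Their equivariant structure has been studied extensively.
Much less is known about two basic questions on the underlying algebras: what
are their automorphisms, and when are two of them isomorphic?
Alev and Chamarie \cite{AC} computed the automorphism groups of several
quantum algebras of small dimension. Kr\"ahmer \cite{Kr} answered both
questions for the non-standard Podle\'s spheres. Yuncken \cite{Yu} showed that
quotients by Poisson--Lie subgroups are non-isomorphic as $*$-algebras for
different $q\in(0,1]$. In higher rank the automorphisms are known for
$U_q^+(\g)$ and quantum matrices by work of Yakimov \cite{Ya1,Ya2}, and for
further quantum nilpotent algebras \cite{GY}. The latter results use a
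connected grading and a presentation as an iterated Ore extension. A general
quantum homogeneous space has neither, and both questions appear to be open
already for the quantum symmetric spaces of higher rank.

This paper treats \textit{all} quantum homogeneous spaces $\B\subset\Oq(G)$
at once. Theorem \ref{autthm} states that the two-sided translations by $T$
which preserve $\B$ form a normal subgroup of finite index in $\Aut(\B)$. The
quotient embeds in the symmetry group of a generalized Cartan matrix
canonically attached to $\B$. By Theorem \ref{isofinite} each isomorphism
class of algebras contains only finitely many quantum homogeneous spaces of
$\Oq(G)$ up to translation. For quantum symmetric spaces the Cartan matrix is
that of $\g$, once trivially acting factors are removed, and Theorem
\ref{symthm} gives the form of every isomorphism. This is far from the
classical situation, where already the affine quadric $\mathrm{SL}(2)/T$ has
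an infinite dimensional automorphism group.

The results are obtained by recovering the quantum group action from the
multiplication of $\B$. To this end all integrable actions of the Hopf
algebras $U_{q^d}(\slz)$ on $\B$ are considered together. Their generators are
locally nilpotent skew derivations. A $q$-commutation relation in a domain
prescribes the order of nilpotency of such an operator on the elements
involved. It follows that two $\slz$-actions either coincide up to rescaling
or have roots which form a right or obtuse angle. An argument with prime ideals
then shows that there are only finitely many actions.

Three classical ideas are used along the way. These are Demazure's description
of automorphisms of toric varieties by roots \cite{De}, Popov's contraction of
a $G$-algebra \cite{Po}, and Makar-Limanov's method of passing to the leading
term of a locally nilpotent derivation \cite{ML}. For the quantum plane,
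actions of $U_q(\slz)$ were classified in \cite{DS}, starting from the known
automorphism group. Here the order is reversed.

Section \ref{sec-qhs} collects finiteness properties of quantum homogeneous
spaces and introduces a filtration. Section \ref{sec-skew} contains two general
lemmas on skew derivations and their first consequences for $\B$. Pairs of
$\slz$-actions are compared in Section \ref{sec-sl2}. The automorphism group
is treated in Section \ref{sec-aut} and the isomorphism problem in Section
\ref{sec-iso}.

The ground field is $\C$, and $q\in\C^\times$ is not a root of unity.
Automorphisms and isomorphisms are those of unital $\C$-algebras. Conventions
for $U_q(\g)$ are taken from \cite{Jantzen}. A domain of finite
Gelfand--Kirillov dimension is a left and right Ore domain, and this dimension
bounds the length of its chains of completely prime ideals
\cite[Ch.~3, 4]{KL}. These facts will be used without comment.

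\section{Quantum Homogeneous Spaces}\label{sec-qhs}
Let $\alpha_i$, $i\in I$, be the simple roots of $\g$, let $P\supset P^+$ be
the weight lattice and the set of dominant weights, and let $w_0$ be the
longest element of the Weyl group. The invariant form is normalized so that
the short roots of each simple factor have square length $2$. Put
$d_i=(\alpha_i,\alpha_i)/2$. The coproduct of $U=U_q(\g)$ satisfies
\begin{align*}
  \Delta E_i=E_i\ot1+K_i\ot E_i,\qquad
  \Delta(F_iK_i)=F_iK_i\ot 1+K_i\ot F_iK_i .
\end{align*}
For $\lambda\in P^+$ let $V(\lambda)$ be the simple module of type $1$ with
highest and lowest weight vectors $v_\lambda$ and $v_{w_0\lambda}$. The matrix
coefficients of these modules span the Hopf algebra $\A=\Oq(G)$. It is a
noetherian domain \cite[9.1.9, 9.2.2]{Joseph}, \cite[I.8]{BG}, and it has
finite Gelfand--Kirillov dimension by Weyl's dimension formula.
The formula $ua=a_{(1)}\langle u,a_{(2)}\rangle$ makes $\A$ a $U$-module
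algebra, and $\vep(ua)=\langle u,a\rangle$. Each
$t\in T=\mathrm{Hom}(P,\C^\times)$ is a character of $\A$ and defines
automorphisms
\begin{align*}
  \ell_t(a)=t(a_{(1)})a_{(2)},\qquad \rho_t(a)=a_{(1)}t(a_{(2)}).
\end{align*}
Weights refer to the action $\rho$, so $\rho_t$ multiplies a vector of weight
$\gamma$ by $t(\gamma)$.

A \textit{quantum homogeneous space} is a right coideal subalgebra
$\B\subset\A$, that is, a $U$-stable subalgebra, such that $\A$ is a
faithfully flat left $\B$-module. The last condition holds if and only if $\B$
is a direct summand of the left $\B$-module $\A$
\cite[Thm.~2.1]{MW}, \cite[Thm.~4.2]{Bichon}. For $q>0$ every right coideal
$*$-subalgebra of the compact form of $\A$ is an example \cite{Ch}.

Further examples come from right coideal subalgebras $\cK\subset U$ over which
all $V(\lambda)$ are semisimple. Put
\begin{align*}
  \A^\cK=\{a\in\A\,|\,\langle k,a_{(1)}\rangle a_{(2)}=\vep(k)a
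          \text{ for all }k\in\cK\}.
\end{align*}
Left multiplication by $\A^\cK$ commutes with the right action of $\cK$ on
$\A$. Hence the other $\cK$-isotypic components form a complementary left
$\A^\cK$-module. If $\cK$ is a quantum symmetric pair coideal subalgebra
\cite{Letzter,Kolb} with this semisimplicity property, then $\A^\cK$ is called
a \textit{quantum symmetric space}. Semisimplicity is automatic when $q>0$ and
$\cK$ is stable under the compact $*$-structure.

From now on $\B\neq\C$ is a quantum homogeneous space. Its group of
\textit{translations} is the abelian group
\begin{align*}
  T_\B=\{\ell_s\rho_t|_\B\,|\,s,t\in T,\ \ell_s(\B)=\B\}\subset\Aut(\B).
\end{align*}
Let $M=\bigoplus_\lambda M_\lambda$ be the subalgebra of $\B$ annihilated by
all $E_i$, graded by weights, and put
$\Lambda=\{\lambda\in P^+\,|\,M_\lambda\ne0\}$. The isotypic components of
$\B$ are the finite dimensional spaces $\B_\lambda\cong M_\lambda\ot V(\lambda)$.

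\begin{lemma}\label{basic}
  The algebra $\B$ is right noetherian and $M$ is finitely generated. Every
  nonzero submodule $V\subset\B$ satisfies $1\in V\B$. The monoid $\Lambda$ is
  finitely generated and stable under $-w_0$.
\end{lemma}

\begin{proof}
  Let $\pi_0:\A\to\B$ be a left $\B$-linear projection. For $u\in U$ the map
  $(u\cdot\pi_0)(a)=u_{(2)}\pi_0(S^{-1}(u_{(1)})a)$ is left $\B$-linear and
  sends $1$ to $\vep(u)1$. For fixed $a$ the function
  $u\mapsto(u\cdot\pi_0)(a)$ belongs to $\A\ot\B$. Apply the Haar functional
  to its first factor and call the result $\pi(a)$. Then $\pi:\A\to\B$ is a
  left $\B$-linear projection with $u\cdot\pi=\vep(u)\pi$, so it is $U$-linear.

  Any right ideal $J$ of $\B$ satisfies $\pi(J\A)=J$. Hence $\B$ is right
  noetherian. The subalgebra of $\A$ annihilated by all $E_i$ is noetherian as
  well. Indeed, it is connected graded and its augmentation ideal is generated
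  by a finite normalizing sequence of homogeneous elements
  \cite[9.1.5]{Joseph}, so \cite[Lem.~8.2]{ATV} applies. As $\pi$ projects this
  subalgebra onto $M$, the connected graded algebra $M$ is right noetherian.
  Therefore $M$ and $\Lambda$ are finitely generated.

  Choose $v\in V$ with $\vep(v)=1$. Then $1=v_{(1)}\pi(S(v_{(2)}))\in V\B$.
  In particular $V\ot\B$ has a nonzero invariant. If $V\cong V(\lambda)$, this
  means that $V(\lambda)^*\cong V(-w_0\lambda)$ occurs in $\B$.
\end{proof}

Take the sum of a finite generating set of $\Lambda$ which is stable under
$-w_0$, and let $\lambda_0$ be a positive multiple of this sum lying in the
root lattice. Then $w_0\lambda_0=-\lambda_0$, and $(\lambda_0,\lambda)$ is a
positive integer for all $\lambda\in\Lambda\setminus\{0\}$. The finite
dimensional spaces
\begin{align*}
  \B_{\le n}=\bigoplus_{(\lambda_0,\lambda)\le n}\B_\lambda
\end{align*}
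form an algebra filtration. Its degree function is denoted by $\deg$.

Suppose that $\B_\lambda\B_\mu$ has a component in $\B_\nu$ with
$(\lambda_0,\nu)=(\lambda_0,\lambda+\mu)$. Then $\lambda+\mu-\nu$ is a sum of
simple roots orthogonal to $\lambda_0$, and hence to $\Lambda$. Since it lies in
$\Z\Lambda$, it vanishes. Consequently
\begin{align}\label{grB}
  \gr\B=\bigoplus_{\lambda\in\Lambda}M_\lambda\ot V(\lambda)\subset M\ot\cR,
\end{align}
where $\cR=\bigoplus_{\lambda\in P^+}V(\lambda)$ is the $U$-module algebra with
$v_\lambda v_\mu=v_{\lambda+\mu}$ and $V(\lambda)V(\mu)=V(\lambda+\mu)$.
By Lemma \ref{basic} the algebra $\gr\B$ is finitely generated. As $\cR$ embeds
in $\A$ and $\A\ot\A=\Oq(G\times G)$, it is also a domain. Thus $\deg$ is
additive on products.

For $f\in V(\nu)$ of weight $\gamma$ one has the well known relations
\begin{align}\label{qcomm}
  v_\lambda f=q^{(\lambda,\nu-\gamma)}fv_\lambda,\qquad
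  v_{w_0\lambda}f=q^{(w_0\lambda,\gamma-w_0\nu)}fv_{w_0\lambda}
\end{align}
in $\cR$. The first one is clear for $\gamma=\nu$. For lower $\gamma$ the
difference of its two sides is killed by all $E_i$ by induction, and so
vanishes. The same argument with $F_iK_i$ gives the second one up to a factor
depending only on $\lambda$ and $\nu$. Taking $f=v_\nu$ shows that this factor
is $1$.

The proof of the next lemma is the argument used for subfields in \cite{RSW}.

\begin{lemma}\label{fgdiv}
  Every division subalgebra of $Q=\Frac\A$ is finitely generated as a division
  algebra.
\end{lemma}

\begin{proof}
  The antipode gives $\A^\op\cong\A$. So $Q\ot Q^\op$ is a localization of
  $\Oq(G\times G)$ and is noetherian. For a division subalgebra $D$ let $J_D$
  be the kernel of the $Q$-bimodule map $Q\ot Q\to Q\ot_DQ$. An element
  $a\in Q$ lies in $D$ if and only if $a\ot1-1\ot a\in J_D$. Hence the division
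  subalgebras satisfy the ascending chain condition.
\end{proof}

\section{Locally Nilpotent Skew Derivations}\label{sec-skew}
Let $C$ be a domain with a diagonalizable automorphism $\sigma$. The eigenvalue
of a $\sigma$-eigenvector $a$ is denoted by $\sigma_a$. A
\textit{$\sigma$-derivation} is a linear map $\delta$ with
$\delta(ab)=\delta(a)b+\sigma(a)\delta(b)$. It is called a
\textit{$(\sigma,p)$-derivation} if $\sigma\delta=p\,\delta\sigma$, where
$p\in\C^\times$ is either $1$ or not a root of unity. For example $E_i$ is a
$(K_i,q^{2d_i})$-derivation of $\B$, and $F_iK_i$ is a
$(K_i,q^{-2d_i})$-derivation. One has
\begin{align}\label{leibniz}
  \delta^n(ab)=\sum_{k=0}^n\binom{n}{k}_{\!p}\,
  \delta^{n-k}\sigma^k(a)\,\delta^k(b)
\end{align}
with nonzero Gaussian coefficients. If $\delta$ is locally nilpotent put
\begin{align*}
  n_\delta(b)=\max\{n\,|\,\delta^nb\ne0\},\qquad n_\delta(0)=-\infty .
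\end{align*}
Then $n_\delta(ab)=n_\delta(a)+n_\delta(b)$ by (\ref{leibniz}).

\begin{lemma}\label{order}
  Let $\delta\neq0$ be a locally nilpotent $(\sigma,p)$-derivation of $C$ and
  let $u,v$ be $\sigma$-eigenvectors. Let $\tau$ be a linear bijection of $C$
  with $\tau\sigma=\sigma\tau$ and $\tau\delta=\eta\,\delta\tau$, where
  $\eta\in\C^\times$. If $vbu=u\tau(b)v$ for all $b\in C$, then
  \begin{align*}
    p^{\,n_\delta(v)-n_\delta(u)}=\sigma_u\,\sigma_v^{-1}\eta^{-1}.
  \end{align*}
\end{lemma}

\begin{proof}
  Write $\bar a=\delta^{n_\delta(a)}a$, $j=n_\delta(u)$ and $k=n_\delta(v)$.
  Let $b$ be a $\sigma$-eigenvector and $n=n_\delta(b)$. Apply
  $\delta^{j+k+n}$ to the given relation. The same Gaussian multinomial
  coefficient appears on both sides, and cancelling it yields
  \begin{align*}
    \sigma_v^{n+j}\sigma_b^{\,j}\;\bar v\,\bar b\,\bar u
    =\sigma_u^{n+k}\sigma_b^{\,k}\eta^{-n}\;\bar u\,\tau(\bar b)\,\bar v\ne0.
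  \end{align*}
  Choose $b$ with $n=1$. Replacing $b$ by $\delta b$ leaves $\bar b$ unchanged,
  replaces $n$ by $0$ and multiplies $\sigma_b$ by $p$. Comparison of the two
  equations gives $\sigma_vp^{-j}=\sigma_up^{-k}\eta^{-1}$.
\end{proof}

The lemma will be applied to associated graded algebras. Suppose that $C$ has a
$\sigma$-stable filtration $(C_{\le n})_{n\ge0}$. A $\sigma$-derivation
$\delta\ne0$ is \textit{bounded} if $\delta C_{\le n}\subset C_{\le n+k}$ for
some $k\in\Z$ and all $n$. The least such $k$ is its \textit{degree}. The
induced nonzero $\sigma$-derivation $\gr\delta$ of $\gr C$, homogeneous of
degree $k$, is its \textit{symbol}. Boundedness is automatic if $\gr C$ is
finitely generated. The symbol is locally nilpotent if $\delta$ is, and also if
$\delta$ is locally finite of positive degree.

\begin{proposition}\label{derivations}
  Every locally finite derivation of $\B$ preserves all $\B_{\le n}$.
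\end{proposition}

\begin{proof}
  Assume that $\partial$ is locally finite of degree $k>0$. Then $\gr\partial$
  is a nonzero locally nilpotent $(\id,1)$-derivation of $\gr\B$. Choose
  $0\neq m\in M_{\lambda_0}$ and put $u=m\ot v_{\lambda_0}$ and
  $v=m\ot v_{w_0\lambda_0}$. As $w_0\lambda_0=-\lambda_0$, formulas
  (\ref{grB}) and (\ref{qcomm}) give
  \begin{align*}
    vbu=q^{-2\deg b-2(\lambda_0,\lambda_0)}\,ubv
  \end{align*}
  for all homogeneous $b\in\gr\B$. Lemma \ref{order} applies with
  $\eta=q^{-2k}$ and yields $q^{2k}=1$, a contradiction.
\end{proof}

For a $\sigma$-stable completely prime ideal $\p\subsetneq C$ and a
$(\sigma,p)$-derivation $\delta$ define
\begin{align*}
  (\p:\delta)=\{b\in C\,|\,\delta^nb\in\p\text{ for all }n\ge0\}.
\end{align*}
By (\ref{leibniz}) this is an ideal, and it is stable under $\sigma$ and
$\delta$. It is completely prime. Indeed, if $j$ and $k$ are minimal with
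$\delta^ja\notin\p$ and $\delta^kb\notin\p$, then $\delta^{j+k}(ab)\notin\p$.
The following lemma is a variant of a result of Goodearl and Letzter on torus
invariant primes in Ore extensions \cite{GL}.

\begin{lemma}\label{unique}
  Let $C$ have finite Gelfand--Kirillov dimension, and let $\delta$ be a locally
  nilpotent $(\sigma,p)$-derivation with $p\ne1$. Let $\p,\p'$ be
  $\sigma$-stable completely prime ideals, neither of which is $\delta$-stable.
  If $(\p:\delta)=(\p':\delta)$ then $\p=\p'$.
\end{lemma}

\begin{proof}
  One may assume that $(\p:\delta)=0$. Then $\p$ and $\p'$ are nonzero and meet
  $C_0=\ker\delta$ trivially. Extend $\sigma$ and $\delta$ to $\Frac C$. Put
  $D=\Frac C_0$ and $L=CD=\{ba^{-1}\,|\,b\in C,\,0\ne a\in C_0\}$. On $L$ the
  map $\delta$ is right $D$-linear and locally nilpotent with kernel $D$.
  Hence $L_j=L\cap\ker\delta^{j+1}$ has right dimension at most $j+1$ over $D$.
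  Left multiplication by a nonzero element of $C_0$ is therefore bijective on
  $L_j$ and on $L_j\cap\p D$. It follows that $L$ is a ring and $\p D$ is an
  ideal of $L$. As $\p$ is completely prime, $\p D\cap C=\p$.

  Let $n\ge1$ be the least value of $n_\delta$ on $\p D\setminus\{0\}$. There is
  exactly one $f\in\p D$ with $\delta^nf=1$. By uniqueness
  \begin{align}\label{normalf}
    \sigma(f)=p^{-n}f,\qquad af=f\sigma^n(a)\quad\text{for all }a\in D.
  \end{align}
  Hence $w=\delta^{n-1}f$ satisfies $\delta w=1$, $\sigma(w)=p^{-1}w$ and
  $aw=w\sigma(a)$ for $a\in D$. The powers of $w$ form a right $D$-basis of
  $L$, so $wL=Lw$, and division with remainder gives $\p D=fL$.

  Write $f=\sum_kw^ka_k$ with $a_k\in D$. Then (\ref{normalf}) says that
  $\sigma(a_k)=p^{k-n}a_k$ and $\sigma^k(a)a_k=a_k\sigma^n(a)$. If $a_k\ne0$,
  the choice $a=a_k$ gives $p^{(n-k)^2}=1$, so $k=n$. Thus $\p D=w^nL$.
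  This computation used only (\ref{normalf}). It therefore applies, with the
  same $w$, to the corresponding generator of $\p'D$, and gives
  $\p'D=w^{n'}L$ for some $n'\ge1$. Consequently $(\p')^n\subset\p$ and
  $\p^{n'}\subset\p'$, whence $\p=\p'$.
\end{proof}

Let $\cX$ be the set of proper completely prime ideals of $\B$ which are stable
under $\rho(T)$. By Lemma \ref{basic} a nonzero $\p\in\cX$ is not $U$-stable.
Hence every $\p\in\cX$ is the first term of a chain in $\cX$ of the form
\begin{align}\label{chain}
  \p=\p_0\supsetneq\p_1\supsetneq\dots\supsetneq\p_k=0,\qquad
  \p_j=(\p_{j-1}:\delta_j),
\end{align}
where $\delta_j\in\{E_i,F_iK_i\,|\,i\in I\}$ and $k\le\mathrm{GKdim}\,\B$.
For a character $\chi:\B\to\C$ let $\p_\chi\in\cX$ be the kernel of the
homomorphism $\B\to\C[P]$ which sends $b$ of weight $\gamma$ to
$\chi(b)e^\gamma$.

\begin{proposition}\label{characters}
  The torus $\rho(T)$ has finitely many orbits on the set of characters of
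  $\B$. Every $U$-linear automorphism of $\B$ is the restriction of some
  $\ell_t$.
\end{proposition}

\begin{proof}
  By Lemma \ref{unique} the sequence $(\delta_1,\dots,\delta_k)$ in
  (\ref{chain}) determines $\p$. So $\cX$ is finite, and each of its members is
  fixed by all $U$-linear automorphisms.

  Suppose that $\p_\chi=\p_{\chi'}$. The nonzero weight spaces of $\B/\p_\chi$
  are one-dimensional, and neither character vanishes on any of them. Thus
  $\chi'/\chi$ is a homomorphism from a submonoid of $P$ to $\C^\times$. It
  extends to some $t\in T$, and then $\chi'=\chi\rho_t$. This proves the first
  claim.

  If $\phi$ is a $U$-linear automorphism, then
  $\p_{\vep\phi}=\phi^{-1}(\p_\vep)=\p_\vep$. Hence $\vep\phi=\vep\rho_t=t|_\B$
  for some $t\in T$. For $u\in U$ and $b\in\B$ one obtains
  $\langle u,\phi(b)\rangle=\vep\phi(ub)=\langle u,\ell_t(b)\rangle$.
\end{proof}

\section{Comparison of $\slz$-Actions on $\B$}\label{sec-sl2}
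A $\Z$-grading $h$ of the algebra $\B$ is identified with the corresponding
homomorphism $h:\C^\times\to\Aut(\B)$, and its degrees are called $h$-weights.
An \textit{$\slz$-action} on $\B$ is a tuple $(h,d,E,F)$ of the following kind.
Here $h$ is a $\Z$-grading and $d\in\Z\setminus\{0\}$. The operators $E$ and $F$
are nonzero, locally nilpotent, and of $h$-weights $2$ and $-2$. With
$K=h(q^d)$, both $E$ and $FK$ are $K$-derivations, and
\begin{align*}
  EF-FE=\frac{K-K^{-1}}{q^d-q^{-d}}.
\end{align*}
Thus $\B$ is an integrable $U_{q^d}(\slz)$-module algebra. The actions
$(h,d,\kappa E,\kappa^{-1}F)$, $\kappa\in\C^\times$, are called
\textit{equivalent}. The tuple $(h^{-1},-d,FK,K^{-1}E)$ is again an
$\slz$-action, called the \textit{opposite} one.
Let $h_i$ be the grading by the coroot $\alpha_i^\vee$, and let $I_\B$ be the
set of those $i\in I$ for which $h_i$ is nontrivial on $\B$. Each $i\in I_\B$
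gives an $\slz$-action $(h_i,d_i,E_i,F_i)$.

Fix an $\slz$-action $(h,d,E,F)$, and let $N=\bigoplus_{n\ge0}N_n$ be the kernel
of $E$, graded by $h$. Note that $E$ maps $\ker E^2$ onto
$N_+=\bigoplus_{n>0}N_n\neq0$.

\begin{lemma}\label{bounded}
  Let $\delta$ be a $\sigma$-derivation of $\B$, where $\sigma$ commutes with
  $E$ up to a scalar.
  \begin{enumerate}
    \item There is $k$ such that $n_E(\delta b)\le n_E(b)+k$ for all $b\in\B$.
    \item If $\delta$ vanishes on $\ker E^2$ then $\delta=0$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Extend $\sigma$, $\delta$, $E$ and the degree function $n_E$ to $\Frac\B$.
  Put $D=\Frac N$ and choose $z\in\B$ with $n_E(z)=1$. The map $E$ is right
  $D$-linear and $E^j(z^j)\in D\setminus\{0\}$. By induction on $j$, every
  $b\in\B D$ with $E^{j+1}b=0$ has the form
  \begin{align}\label{expand}
    b=a_0+za_1+\dots+z^ja_j,\qquad a_i\in D.
  \end{align}
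  This implies (2). By Lemma \ref{fgdiv} the division algebra $D$ is finitely
  generated. Choose $k$ such that $n_E(\delta a)\le k$ for $a=z$ and for all
  $a$ in a finite generating set of $D$. Since $n_E$ vanishes on
  $D\setminus\{0\}$, the set $\{a\in D\,|\,n_E(\delta a)\le k\}$ is a division
  subalgebra. It therefore equals $D$, and (1) follows from (\ref{expand}).
\end{proof}

Filter $\B$ by the highest weights of its simple $U_{q^d}(\slz)$-submodules.
As in (\ref{grB}), the associated graded algebra is
\begin{align*}
  \gr_E\B=\bigoplus_{i,j\ge0}N_{i+j}\ot x^iy^j\subset
  N\ot\C\langle x,y\rangle/(xy-q^dyx).
\end{align*}
It is a domain. The element $m\ot x^iy^j$ is a nonzero multiple of the leading
term of $F^jm$. An $h$-homogeneous $b\in\B$ with leading term $m\ot x^iy^j$ has
$n_F(b)=i$, $n_E(b)=j$ and $h$-weight $i-j$.

Let $\sigma$ be a diagonalizable automorphism which commutes with $h$ and
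satisfies $\sigma E=\zeta E\sigma$ and $\sigma F=\zeta^{-1}F\sigma$ for some
$\zeta\in\C^\times$. Let $\delta\ne0$ be a locally nilpotent
$(\sigma,p)$-derivation of $\B$ which is $h$-homogeneous. By Lemma \ref{bounded}
it is bounded for the above filtration. Its symbol sends $m\ot x^iy^j$ to an
element $m'\ot x^{i+r}y^{j+s}$, where $r,s\in\Z$ are fixed and terms with a
negative exponent are zero. The pair $(r,s)$ is called the \textit{type} of
$\delta$. The $h$-weight of $\delta$ is $r-s$, and
\begin{align}\label{type}
  n_F(\delta b)\le n_F(b)+r,\qquad n_E(\delta b)\le n_E(b)+s
  \qquad\text{for all }b\in\B.
\end{align}

\begin{lemma}\label{trich}
  Let $\delta$ be as above, of type $(r,s)$. If $\sigma=\id$ then $r+s=0$. If
  $p\ne1$ then
  \begin{align}\label{slope}
    p^{\,c}=\zeta\,q^{d(r+s)}
  \end{align}
  for an integer $c$, and one of the following holds.
  \begin{enumerate}
    \item $c=1$ and $s=-1$.
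    \item $c=-1$ and $r=-1$.
    \item $c=0$ and $r,s\ge0$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Write $n(\cdot)$ for $n_{\gr\delta}(\cdot)$. Below $m$ and $m'$ denote
  homogeneous $\sigma$-eigenvectors in $N$. For $i\ge1$ put $u=m\ot x^iy^j$ and
  $v=m\ot x^{i-1}y^{j+1}$. Then $\sigma_u/\sigma_v=\zeta$. Conjugation by
  $x^{-1}y$ multiplies both $x$ and $y$ by $q^{-d}$. Hence
  $vbu=q^{-d(k+i+j)}ubv$ for all $b\in\gr_E\B$ of total degree $k$ in $x,y$.
  Lemma \ref{order} with $\eta=q^{-d(r+s)}$ gives (\ref{slope}) for
  $c=n(v)-n(u)$. If $\sigma=\id$ then $p=\zeta=1$, and so $r+s=0$.

  Let $p\ne1$. Then (\ref{slope}) determines $c$, which is thus independent of
  $m$, $i$ and $j$. Therefore
  \begin{align}\label{linear}
    n(m\ot x^iy^j)=n(m\ot x^{i+j})+cj=n(m\ot y^{i+j})-ci .
  \end{align}
  Assume $s<0$. Then $\gr\delta$ kills all $m\ot x^k$, so that
  $n(m\ot x^iy^j)=cj$. As $\gr\delta$ lowers $n$ by exactly one on the elements
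  it does not kill, $cs=-1$. So $c=1$ and $s=-1$.

  Next assume $c>0$ and $s\ge0$. Among all $k>0$ and $m\in N_k$ choose a pair for
  which $n(m\ot x^k)$ is minimal. By (\ref{linear}) one has $n(m\ot y^k)>0$.
  Hence $(\gr\delta)(m\ot y^k)=m'\ot x^ry^{k+s}$ is nonzero. In particular
  $r\ge0$ and $k'=k+r+s>0$. Using (\ref{linear}) twice one finds
  \begin{align*}
    n(m'\ot x^{k'})=n(m\ot y^k)-1-c(k+s)=n(m\ot x^k)-1-cs,
  \end{align*}
  which contradicts minimality.

  Thus $c>0$ if and only if $s<0$, and in this case (1) holds. Exchanging the
  roles of $x$ and $y$ in (\ref{linear}) shows that $c<0$ if and only if $r<0$,
  and in this case (2) holds. The remaining case is (3).
\end{proof}

\begin{lemma}\label{lowering}
  Let $d'\in\Z$, and let $\delta\ne0$ be an $h(q^{d'})$-derivation of $h$-weight
  $2$ with $\delta(N)=0$ and $\delta(\ker E^2)\subset N$. Define
  $\Psi:N_+\to N_+$ by $\Psi(Eb)=\delta b$ for $b\in\ker E^2$. If
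  $\deg\Psi(m)\le\deg m$ for some $h$-homogeneous $m\in N_+\setminus\{0\}$, then
  $d'=d$ and $\delta\in\C E$.
\end{lemma}

\begin{proof}
  The map $\Psi$ preserves each $N_n$, and it is nonzero by Lemma
  \ref{bounded}(2). Let $m=Eb\in N_n$ and $m'=Eb'$ be elements of $N_+$.
  Applying $E$ and $\delta$ to $bm'$ and to $mb'$ one obtains
  \begin{align}\label{centroid}
    \Psi(m)m'=\Psi(mm')=q^{(d'-d)n}\,m\Psi(m').
  \end{align}
  Hence $\Psi$ is injective, and $\deg\Psi(m)-\deg m$ is the same for all nonzero
  $h$-homogeneous $m$. By assumption this number is at most $0$. So $\Psi$
  preserves the finite dimensional spaces $N_n\cap\B_{\le k}$. It therefore has
  an eigenvector $m\in N_n$, $n>0$, with eigenvalue $\kappa\ne0$. Taking $m'=m$
  in (\ref{centroid}) gives $d'=d$. Taking $m'$ arbitrary then gives
  $\Psi=\kappa\,\id$. Now $\delta-\kappa E$ is a $K$-derivation which vanishes on
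  $\ker E^2$, so it is zero.
\end{proof}

\begin{proposition}\label{obtuse}
  Let $(h,d,E,F)$ and $(h',d',E',F')$ be $\slz$-actions on $\B$ with $d,d'>0$
  such that $h$ and $h'$ commute. Assume that $E,F$ have $h'$-weights $e,-e$ and
  that $E',F'$ have $h$-weights $e',-e'$.
  \begin{enumerate}
    \item If $e>0$ or $e'>0$ then the two actions are equivalent.
    \item One has $e=0$ if and only if $e'=0$. In this case $E'$ and $F'$
      preserve $\ker E$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Apply Lemma \ref{trich} with $\sigma=K'$ and $\zeta=q^{d'e}$ to $E'$ and to
  $F'K'$. Denote the resulting integers by $r,s,c$ and
  $\tilde r,\tilde s,\tilde c$. Then
  \begin{align}\label{system}
  \begin{aligned}
    2d'c&=d'e+d(r+s), & r-s&=e',\\
    -2d'\tilde c&=d'e+d(\tilde r+\tilde s),\qquad & \tilde r-\tilde s&=-e'.
  \end{aligned}
  \end{align}
  The operator $E'F'-F'E'$ is diagonalizable and nonzero, so it cannot strictly
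  lower the filtration defining $\gr_E\B$. Hence $r+s+\tilde r+\tilde s\ge0$,
  and (\ref{system}) yields
  \begin{align}\label{ebound}
    e\le c-\tilde c\le2.
  \end{align}
  By symmetry $e'\le2$.

  Suppose $e>0$. Then $c=1$ or $\tilde c=-1$, and accordingly $s=-1$ or
  $\tilde r=-1$. In both cases (\ref{system}) gives $d'(2-e)+d(2-e')=0$.
  Therefore $e=e'=2$. Now (\ref{ebound}) forces both $c=1$ and $\tilde c=-1$, so
  $s=\tilde r=-1$. By (\ref{type}) this implies $n_{E'}\le n_E$ and
  $n_{F'}\le n_F$, and equality holds by symmetry. The $h$-weight of a
  homogeneous element is $n_F-n_E$, and likewise for $h'$. Thus $h=h'$.

  As $n_{E'}=n_E$, the operator $E'$ maps $\ker E^2$ onto $N_+$ with kernel $N$.
  Hence the map $\Psi$ of Lemma \ref{lowering} for $\delta=E'$ is bijective on
  each $N_n$, $n>0$. Choose $m\in N_n$ such that $\Psi(m)$ has minimal degree in
  $N_n\setminus\{0\}$. Then $\deg\Psi(m)\le\deg m$, and the lemma gives $d'=d$ and
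  $E'=\kappa E$. The same lemma for the opposite action gives $F'=\kappa'F$. The
  commutator relation shows $\kappa\kappa'=1$. Together with symmetry this proves
  (1).

  Suppose $e=0$. As above, $c=1$ or $\tilde c=-1$ would imply $e=2$. So
  $c\le0\le\tilde c$, and (\ref{ebound}) gives $c=\tilde c=0$. Then
  $r,s,\tilde r,\tilde s$ are nonnegative by Lemma \ref{trich}, and they vanish
  by (\ref{system}). Thus $e'=0$, and (2) follows from (\ref{type}) and symmetry.
\end{proof}

\begin{cor}\label{centralizer}
  Two $\slz$-actions with the same grading $h$ and with $d,d'>0$ are equivalent.
  The centralizer of $\rho(T)$ in $\Aut(\B)$ is $T_\B$.
\end{cor}

\begin{proof}
  The first claim is the case $e=e'=2$ of Proposition \ref{obtuse}. If $\phi$
  commutes with $\rho(T)$, it follows that $\phi E_i\phi^{-1}=\kappa_iE_i$ and
  $\phi F_i\phi^{-1}=\kappa_i^{-1}F_i$ with $\kappa_i\in\C^\times$. Choose
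  $t\in T$ with $t(\alpha_i)=\kappa_i$ for all $i$. Then $\rho_t^{-1}\phi$ is
  $U$-linear, and Proposition \ref{characters} gives $\phi\in T_\B$. The converse
  is clear.
\end{proof}

\section{The Automorphism Group of $\B$}\label{sec-aut}
Let $\Gamma\subset\Aut(\B)$ be the group of automorphisms which preserve all
$\B_{\le n}$. It contains $T_\B$. If $\gr\B$ is generated in degrees at most $k$,
then restriction identifies $\Gamma$ with a closed subgroup of
$\mathrm{GL}(\B_{\le k})$. Thus $\Gamma$ is a linear algebraic group acting
rationally on $\B$. Let $H$ be its identity component.

\begin{lemma}\label{torus}
  The group $H$ is a torus contained in $T_\B$. It contains $h(\C^\times)$ for
  every $\Z$-grading $h$ of $\B$.
\end{lemma}

\begin{proof}
  The Lie algebra of $H$ consists of derivations which preserve the filtration.
  Suppose that it contains an element $\partial\ne0$ of nonzero weight for
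  $\rho(T)$. Then $\partial$ is locally nilpotent and has nonzero $h_i$-weight for
  some $i\in I_\B$. Let $(h,d,E,F)$ be the $i$th $\slz$-action or its opposite,
  chosen so that $\partial$ has positive $h$-weight. By Lemma \ref{trich} the type
  of $\partial$ is $(r,-r)$ with $r\ge1$. By (\ref{type}) and Lemma
  \ref{bounded}(2) one has $r=1$. So Lemma \ref{lowering} can be considered for
  $\delta=\partial$ and $d'=0$. Its degree hypothesis holds, because $\Psi(m)$ is
  a multiple of $\partial Fm$, and both $\partial$ and $F$ preserve all
  $\B_{\le n}$. The lemma gives $d=0$, which is absurd.

  Hence $\rho(T)$ centralizes $H$, and $H\subset T_\B$ by Corollary
  \ref{centralizer}. As $T_\B$ consists of commuting diagonalizable maps, $H$ is a
  torus. Finally, multiplication of each $h$-homogeneous element by its
  $h$-weight is a locally finite derivation. By Proposition \ref{derivations} all
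  $\B_{\le n}$ are graded by $h$, so $h(\C^\times)\subset H$.
\end{proof}

A \textit{node} of $\B$ is an equivalence class of $\slz$-actions with $d>0$.
Let $\hat I$ be the set of all nodes. It depends only on $q$ and on the algebra
$\B$, and it contains $I_\B$. For each $j\in\hat I$ choose a representative
$(h_j,d_j,E_j,F_j)$ and put $K_j=h_j(q^{d_j})$. By Lemma \ref{torus} the grading
$h_j$ is a cocharacter of $H$. By Corollary \ref{centralizer} conjugation by $H$
then multiplies $E_j$ by a character $\alpha_j$ of $H$, and $F_j$ by its inverse.
Thus Proposition \ref{obtuse} applies to any two nodes. In additive notation it
gives
\begin{align}\label{gcm}
  \langle\alpha_j,h_j\rangle=2,\qquad \langle\alpha_k,h_j\rangle\le0,\qquad
  \langle\alpha_k,h_j\rangle=0\Longleftrightarrow\langle\alpha_j,h_k\rangle=0
\end{align}
for all $j\ne k$ in $\hat I$. The connected group $H$ permutes the finite set
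$\cX$, so it fixes each $\p\in\cX$.

\begin{lemma}\label{moving}
  Every $\p\in\cX$ is stable under $E_j$ and $F_j$ for all but finitely many
  $j\in\hat I$.
\end{lemma}

\begin{proof}
  Put $Q=\Frac(\B/\p)$. As $\p$ is a finitely generated right ideal, the right
  $\B$-linear maps $\p\to Q$ form a finite dimensional left $Q$-vector space.
  Define $\theta_j:\p\to Q$ by $\theta_j(b)=E_jb+\p$. For $a\in\B$ and $b\in\p$
  one has
  \begin{align*}
    \theta_j(ba)=\theta_j(b)a,\qquad\theta_j(ab)=K_j(a)\theta_j(b).
  \end{align*}
  To prove the claim for $E_j$ it suffices to show that the nonzero $\theta_j$ are
  linearly independent over $Q$.

  Otherwise let $\sum_{j\in J}a_j\theta_j=0$ be a nontrivial relation among them
  with $J$ minimal. Then $|J|\ge2$. After clearing denominators and taking a
  homogeneous component, one may assume that $a_j\in\B/\p$ is nonzero of
  $H$-weight $\gamma-\alpha_j$, with $\gamma$ independent of $j$. For every
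  $a\in\B/\p$ also $\sum_ja_jK_j(a)\theta_j=0$. By minimality this relation is a
  left multiple of the first one. So $a_jK_j(a)a_j^{-1}$ does not depend on
  $j\in J$.

  Fix $j\ne k$ in $J$ and put $w=a_j^{-1}a_k$. Then $K_j(a)=wK_k(a)w^{-1}$ for all
  $a\in\B/\p$, and hence for all $a\in Q$. The element $w$ has $H$-weight
  $\alpha_j-\alpha_k$. Taking $a=w$ one obtains
  \begin{align*}
    d_j\langle\alpha_j-\alpha_k,h_j\rangle=d_k\langle\alpha_j-\alpha_k,h_k\rangle.
  \end{align*}
  By (\ref{gcm}) the left side is positive and the right side is negative, a
  contradiction. The same proof applies to the $K_j$-derivations $F_jK_j$, with
  $-\alpha_j$ in place of $\alpha_j$.
\end{proof}

The following observation will be used twice. Suppose that an $\slz$-action
$(h,d,E,F)$ descends or restricts to a commutative domain $C$. Then $h$ is
trivial on $C$. Otherwise there are $m\ne0$ of $h$-weight $n>0$ and $b$ in $C$ with
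$Em=0$ and $Eb=m$, and one arrives at the contradiction
\begin{align}\label{commutative}
  0=E(mb-bm)=(q^{dn}-1)m^2 .
\end{align}

\begin{theorem}\label{autthm}
  Let $\B$ be a quantum homogeneous space of $\Oq(G)$. Then the set $\hat I$ of
  its nodes is finite, and $\hat A=(\langle\alpha_k,h_j\rangle)_{j,k\in\hat I}$ is
  a generalized Cartan matrix. The action of $\Aut(\B)$ on $\hat I$ gives an exact
  sequence
  \begin{align*}
    1\longrightarrow T_\B\longrightarrow\Aut(\B)\longrightarrow\Aut(\hat A),
  \end{align*}
  where $\Aut(\hat A)$ is the finite group of permutations of $\hat I$ preserving
  $\hat A$. In particular $\Aut(\B)$ is a finite extension of a torus of dimension
  at most $2\,\mathrm{rank}\,G$.
\end{theorem}

\begin{proof}
  Consider a chain (\ref{chain}) starting at $\p_0=\p_\vep$. If $\hat I$ is
  infinite, then by Lemma \ref{moving} some node $(h,d,E,F)$ preserves all ideals
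  $\p_j$ of the chain. It will be shown by induction on $j$ that $h$ is trivial on
  $\B/\p_j$. Since the chain ends in $0$, this is a contradiction.

  The algebra $\B/\p_0\subset\C[P]$ is a commutative domain, so the case $j=0$
  follows from (\ref{commutative}). Let $j>0$ and let $e$ be the $h$-weight of
  $\delta_j$. If $b\notin\p_j$ is $h$-homogeneous, then $\delta_j^nb\notin\p_{j-1}$
  for some $n\ge0$. By induction $b$ has $h$-weight $-ne$. Thus the $h$-weights of
  $\B/\p_j$ are all nonnegative or all nonpositive. The set of weights of an
  integrable $U_{q^d}(\slz)$-module is symmetric about $0$, so they all vanish.

  Hence $\hat I$ is finite, and $\hat A$ is a generalized Cartan matrix by
  (\ref{gcm}). Its entry $\langle\alpha_k,h_j\rangle$ is the $h_j$-weight of $E_k$,
  so $\Aut(\B)$ preserves $\hat A$. An automorphism which fixes all nodes commutes
  with all $h_i$, $i\in I$, and therefore with $\rho(T)$. It lies in $T_\B$ by
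  Corollary \ref{centralizer}. Conversely $T_\B$ is abelian and contains all
  $h_j(\C^\times)$, so it fixes all nodes by the same corollary. Finally $T_\B$ is
  the image of a closed subgroup of $T\times T$.
\end{proof}

\begin{cor}
  The algebra $\B$ has no nonzero locally nilpotent derivation. If $C$ is any
  algebra with $C[z]\cong\B[z]$, then $C\cong\B$.
\end{cor}

\begin{proof}
  By Proposition \ref{derivations} a locally nilpotent derivation generates a
  unipotent one-parameter subgroup of the torus $H$, so it is zero. In
  characteristic zero, a finitely generated domain of finite Gelfand--Kirillov
  dimension without nonzero locally nilpotent derivations has the stated
  cancellation property \cite[Thm.~3.6]{BZ}.
\end{proof}

\section{The Isomorphism Problem}\label{sec-iso}
For $t\in T$ the algebra $\ell_t(\B)$ is again a quantum homogeneous space. It is
isomorphic to $\B$ and is called a \textit{translate} of $\B$.

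\begin{theorem}\label{isofinite}
  Up to translation, only finitely many quantum homogeneous spaces of $\Oq(G)$ are
  isomorphic as algebras to a given one.
\end{theorem}

\begin{proof}
  Let $\B'$ be a quantum homogeneous space with an isomorphism $\B'\to\B$.
  Transport of the $\slz$-actions defines a map from the subset $I_{\B'}$ of $I$ to
  the finite set of nodes of $\B$. There are finitely many such maps. If $\B'$ and
  $\B''$ give the same map, then the resulting isomorphism $\B'\to\B''$ becomes
  $U$-linear after composition with some $\rho_t$.

  It remains to fix $\B'$ and to count the images of $U$-linear homomorphisms
  $\psi:\B'\to\A$. Such a map is determined by the character $\chi=\vep\psi$,
  namely $\psi(b)=\chi(b_{(1)})b_{(2)}$. Replacing $\chi$ by $\chi\rho_t$ replaces
  $\psi$ by $\ell_t\psi$. The claim now follows from Proposition \ref{characters}.
\end{proof}

A complete answer can be given when the algebra $M$ is commutative.

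\begin{lemma}\label{symcomm}
  If $\B=\A^\cK$ is a quantum symmetric space, then $M$ is commutative and
  $\dim M_\lambda\le1$ for all $\lambda$.
\end{lemma}

\begin{proof}
  Let $U^{\ge0}$ be the subalgebra generated by all $E_i$ and $K_i^{\pm1}$. By its
  definition \cite[Sect.~5]{Kolb} the algebra $\cK$ contains an element of
  $F_i+U^{\ge0}$ for each $i\in I$. Induction on the height of $\lambda-\gamma$
  shows that $\cK v_\lambda$ contains all vectors of weight $\gamma$ in
  $V(\lambda)$. So $V(\lambda)=\cK v_\lambda$.

  The elements of $M_\lambda$ are the functions $u\mapsto f(uv_\lambda)$, where
  $f\in V(\lambda)^*$ satisfies $f(kv)=\vep(k)f(v)$ for $k\in\cK$. Such an $f$ is
  determined by $f(v_\lambda)$. Thus the counit is injective on each $M_\lambda$.
  For $m\in M_\lambda$ and $m'\in M_\mu$ it vanishes on $mm'-m'm\in M_{\lambda+\mu}$,
  so $mm'=m'm$.
\end{proof}

\begin{proposition}\label{nonew}
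  If $M$ is commutative then $\hat I=I_\B$.
\end{proposition}

\begin{proof}
  Suppose that $(h,d,E,F)$ represents a node outside $I_\B$. Let $\beta\in P$ be the
  weight of $E$ for $\rho(T)$. By (\ref{gcm}) one has $(\beta,\alpha_i)\le0$ for
  $i\in I_\B$. For $i\notin I_\B$ the grading $h_i$ is trivial, so
  $(\beta,\alpha_i)=0$.

  The torus $H$ commutes with $\rho(T)$ and rescales all $E_i$ and $F_i$. Hence there
  is an $H$-eigenvector $m\in M_{\lambda_0}$, and
  \begin{align*}
    v=(m\ot v_{\lambda_0})(m\ot v_{w_0\lambda_0})\in\gr\B
  \end{align*}
  is an eigenvector of $\sigma=K$. As $M$ is commutative, (\ref{qcomm}) gives
  $vb=q^{-2(\lambda_0,\gamma)}bv$ for all $b\in\gr\B$ of weight $\gamma$. Apply Lemma
  \ref{order} with $u=1$ to the symbols of $E$ and $FK$ on $\gr\B$. One obtains
  integers $n,n'\ge0$ with
  \begin{align*}
    q^{2dn}=\sigma_v^{-1}q^{2(\lambda_0,\beta)},\qquad
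    q^{-2dn'}=\sigma_v^{-1}q^{-2(\lambda_0,\beta)}.
  \end{align*}
  Therefore $2(\lambda_0,\beta)=d(n+n')\ge0$.

  The dominant weight $\lambda_0$ is nonzero on each simple factor of $\g$ which acts
  nontrivially on $\B$. So in its expansion in simple roots all $\alpha_i$,
  $i\in I_\B$, have positive coefficients. It follows that $\beta=0$. By Proposition
  \ref{obtuse}(2) the grading $h$ commutes with the action of $U$, and $E$ and $F$
  preserve $M=\bigcap_i\ker E_i$. By (\ref{commutative}) the grading $h$ is trivial
  on $M$. It is then trivial on $\B=UM$, a contradiction.
\end{proof}

Let $G'$ be a second simply connected semisimple group, with Lie algebra $\g'$. An
isomorphism $\pi:I\to I'$ of Dynkin diagrams and scalars $\kappa_i\in\C^\times$
define a Hopf algebra isomorphism $\theta:U_q(\g')\to U_q(\g)$ by
\begin{align}\label{theta}
  \theta(E'_{\pi(i)})=\kappa_iE_i,\qquad\theta(F'_{\pi(i)})=\kappa_i^{-1}F_i,\qquad
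  \theta(K'_{\pi(i)})=K_i .
\end{align}
Its transpose is denoted by $\theta^*:\Oq(G)\to\Oq(G')$.

\begin{theorem}\label{symthm}
  Let $\B\subset\Oq(G)$ and $\B'\subset\Oq(G')$ be quantum symmetric spaces or, more
  generally, quantum homogeneous spaces whose highest weight vectors commute. Assume
  that no simple factor of $\g$ acts trivially on $\B$, and likewise for $\g'$ and
  $\B'$. Then for every algebra isomorphism $\phi:\B\to\B'$ there is an isomorphism
  $\theta$ as in {\upshape(\ref{theta})} such that
  \begin{align*}
    u\,\phi(b)=\phi(\theta(u)b),\qquad\phi(b)=\chi(b_{(1)})\,\theta^*(b_{(2)})
  \end{align*}
  for all $u\in U_q(\g')$ and $b\in\B$, where $\chi$ is the character $\vep\phi$. In
  particular the algebra $\B$ determines $\g$, and $\Aut(\B)/T_\B$ embeds in the
  automorphism group of the Dynkin diagram of $\g$.
\end{theorem}

\begin{proof}
  By Lemma \ref{symcomm} and Proposition \ref{nonew} the sets of nodes of $\B$ and
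  $\B'$ are $I$ and $I'$. Thus $\phi$ induces a bijection $\pi:I\to I'$ which
  preserves the Cartan matrices and the integers $d_i$. The definition of equivalence
  provides scalars $\kappa_i$ such that the first formula holds. The second one follows
  from
  \begin{align*}
    \langle u,\phi(b)\rangle=\vep(u\,\phi(b))=\chi(\theta(u)b)
    =\chi(b_{(1)})\langle\theta(u),b_{(2)}\rangle .
  \end{align*}
  The last claim is Theorem \ref{autthm} with $\hat I=I$.
\end{proof}

\begin{cor}
  Let $\B$ be a quantum symmetric space and assume that the Dynkin diagram of $\g$ has
  no nontrivial automorphism. Then $\Aut(\B)$ is abelian. It is generated by $\rho(T)$
  and a finite group of $U$-linear automorphisms of order at most two.
\end{cor}

\begin{proof}
  By Theorem \ref{autthm} and Proposition \ref{nonew} one has $\Aut(\B)=T_\B$. This
  group is generated by $\rho(T)$ and the $U$-linear automorphisms. The module $\B$ is
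  multiplicity free, so a $U$-linear automorphism acts on each simple submodule $V$ by
  a scalar $\kappa$. Since $-w_0=\id$, the module $V$ is self-dual. Hence the relation
  $1\in V\B$ of Lemma \ref{basic} implies $1\in VV$, and $\kappa^2=1$. As $\B$ is
  finitely generated, there are only finitely many such automorphisms.
\end{proof}

\begin{remark}
  Faithful flatness cannot be omitted from Theorem \ref{autthm}. The first row
  $x_1,x_2,x_3$ of the generators of $\Oq(\mathrm{SL}(3))$ generates a right coideal
  subalgebra which is a quantum affine space. It has the automorphisms which fix $x_1$
  and $x_3$ and send $x_2$ to $x_2+\kappa x_1x_3$, $\kappa\in\C$ \cite{AC}. Here
  $\Lambda$ is not stable under $-w_0$, and Proposition \ref{derivations} fails.
  Commutativity of $M$ cannot be omitted from Proposition \ref{nonew}, since for
  $\B=\Oq(G)$ the left and the right regular action both contribute nodes. Whether
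  $\hat A$ is always of finite type is not decided here.
\end{remark}

\begin{thebibliography}{ATV90}

\bibitem[AC92]{AC}
J.~Alev and M.~Chamarie, \emph{D\'erivations et automorphismes de quelques
alg\`ebres quantiques}, Comm. Algebra \textbf{20} (1992), 1787--1802.

\bibitem[ATV90]{ATV}
M.~Artin, J.~Tate, and M.~Van den Bergh, \emph{Some algebras associated to
automorphisms of elliptic curves}, The Grothendieck Festschrift I,
Birkh\"auser, 1990, 33--85.

\bibitem[BZ17]{BZ}
J.~Bell and J.~J.~Zhang, \emph{Zariski cancellation problem for noncommutative
algebras}, Selecta Math. \textbf{23} (2017), 1709--1737.

\bibitem[Bic23]{Bichon}
J.~Bichon, \emph{Faithful flatness of Hopf algebras over coideal subalgebras with
a bimodule conditional expectation}, arXiv:2301.05480.

\bibitem[BG02]{BG}
K.~A.~Brown and K.~R.~Goodearl, \emph{Lectures on algebraic quantum groups},
Birkh\"auser, 2002.

\bibitem[Chi18]{Ch}
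A.~Chirvasitu, \emph{Relative Fourier transforms and expectations on coideal
subalgebras}, arXiv:1802.03097.

\bibitem[Dem70]{De}
M.~Demazure, \emph{Sous-groupes alg\'ebriques de rang maximum du groupe de
Cremona}, Ann. Sci. \'Ecole Norm. Sup. \textbf{3} (1970), 507--588.

\bibitem[DS09]{DS}
S.~Duplij and S.~Sinel'shchikov, \emph{Classification of $U_q(\slz)$-module
algebra structures on the quantum plane}, arXiv:0905.1719.

\bibitem[GL00]{GL}
K.~R.~Goodearl and E.~S.~Letzter, \emph{The Dixmier--Moeglin equivalence in
quantum coordinate rings and quantized Weyl algebras}, Trans. Amer. Math. Soc.
\textbf{352} (2000), 1381--1403.

\bibitem[GY15]{GY}
K.~R.~Goodearl and M.~T.~Yakimov, \emph{Unipotent and Nakayama automorphisms of
quantum nilpotent algebras}, Commutative algebra and noncommutative algebraic
geometry II, Cambridge Univ. Press, 2015, 181--212.

\bibitem[Jan96]{Jantzen}
J.~C.~Jantzen, \emph{Lectures on quantum groups}, Amer. Math. Soc., 1996.

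\bibitem[Jos95]{Joseph}
A.~Joseph, \emph{Quantum groups and their primitive ideals}, Springer, 1995.

\bibitem[Kol14]{Kolb}
S.~Kolb, \emph{Quantum symmetric Kac--Moody pairs}, Adv. Math. \textbf{267}
(2014), 395--469.

\bibitem[Kr\"a08]{Kr}
U.~Kr\"ahmer, \emph{On the non-standard Podle\'s spheres}, $C^*$-algebras and
elliptic theory II, Birkh\"auser, 2008, 145--147.

\bibitem[KL00]{KL}
G.~R.~Krause and T.~H.~Lenagan, \emph{Growth of algebras and Gelfand--Kirillov
dimension}, revised ed., Amer. Math. Soc., 2000.

\bibitem[Let02]{Letzter}
G.~Letzter, \emph{Coideal subalgebras and quantum symmetric pairs}, New directions
in Hopf algebras, Cambridge Univ. Press, 2002, 117--165.

\bibitem[ML96]{ML}
L.~Makar-Limanov, \emph{On the hypersurface $x+x^2y+z^2+t^3=0$ in $\C^4$ or a
$\C^3$-like threefold which is not $\C^3$}, Israel J. Math. \textbf{96} (1996),
419--429.

\bibitem[MW94]{MW}
A.~Masuoka and D.~Wigner, \emph{Faithful flatness of Hopf algebras}, J. Algebra
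\textbf{170} (1994), 156--164.

\bibitem[MS99]{MS}
E.~F.~M\"uller and H.-J.~Schneider, \emph{Quantum homogeneous spaces with
faithfully flat module structures}, Israel J. Math. \textbf{111} (1999), 157--190.

\bibitem[Pop87]{Po}
V.~L.~Popov, \emph{Contraction of the actions of reductive algebraic groups},
Math. USSR-Sb. \textbf{58} (1987), 311--335.

\bibitem[RSW79]{RSW}
R.~Resco, L.~W.~Small, and A.~R.~Wadsworth, \emph{Tensor products of division
rings and finite generation of subfields}, Proc. Amer. Math. Soc. \textbf{77}
(1979), 7--10.

\bibitem[Yak13]{Ya1}
M.~Yakimov, \emph{The Launois--Lenagan conjecture}, J. Algebra \textbf{392}
(2013), 1--9.

\bibitem[Yak14]{Ya2}
M.~Yakimov, \emph{Rigidity of quantum tori and the Andruskiewitsch--Dumas
conjecture}, Selecta Math. \textbf{20} (2014), 421--464.

\bibitem[Yun24]{Yu}
R.~Yuncken, \emph{Algebraic isomorphisms of quantized homogeneous spaces},
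arXiv:2409.06139.

\end{thebibliography}

\end{document}
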